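\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\supp}{supp}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Hochs--Wang--Wang theorem on the $K$-theoretic Atiyah--Patodi--Singer index for proper actions}
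\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a unimodular, locally compact group $G$ act properly, isometrically and cocompactly on a Riemannian manifold with boundary, and let $D$ be an equivariant Dirac-type operator with invertible boundary operator. Hochs, Wang and Wang related the index of $D$ in $K_0(C^*_rG)$ to a numerical index attached to an element $g \in G$, via the orbital integral $\tau_g$:
\[
\tau_g(\ind_G(D)) = \ind_g(D).
\]
They assumed that the centraliser of $g$ is cocompact, or that $G$ is discrete and grows slowly enough. We give a short proof that treats both cases at once and uses no heat kernel estimates. It applies whenever the exponential growth rate of the conjugacy class of $g$ is smaller than the spectral gap of the boundary operator.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the relation between two equivariant indices of Dirac operators on manifolds with boundary, both studied by Hochs, Wang and Wang. One is a number, for which they proved an Atiyah--Patodi--Singer (APS) formula in \cite{HWW1}. The other is a $K$-theory class. The main result of \cite{HWW2}, Theorem 2.7 there, recovers the number from the class. We give a short proof of that result, under weaker hypotheses.

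Let $G$ be a unimodular, locally compact group, and $M$ a Riemannian manifold with boundary $N$, with a proper, isometric, cocompact action by $G$. Let $D$ be an equivariant Dirac-type operator on $M$, of product form near $N$, whose boundary operator satisfies $D_N^2 \geq c > 0$. Attaching a cylinder to $M$ gives an operator $\hat D$ on a complete manifold. By \cite{GHM}, it has an index
\[
\ind_G(\hat D) \in K_0(C^*_rG).
\]
For $g \in G$, integration over the conjugacy class of $g$ defines a trace $\tau_g$ on $C_c(G)$. If that trace extends to a suitable subalgebra of $C^*_rG$, then it can be applied to this index. There is a related functional $\Tr_g$ on smooth kernels. The $g$-index is $\ind_g(\hat D) = \Tr_g(S_0) - \Tr_g(S_1)$, where $S_0$ and $S_1$ are the remainders of a parametrix. The equality to be proved is
\begin{equation} \label{eq main}
\tau_g(\ind_G(\hat D)) = \ind_g(\hat D).
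\end{equation}

The left hand side of \eqref{eq main} has been computed in several settings.
\begin{itemize}
\item In \cite{HWW2}, the equality \eqref{eq main} is obtained if $g$ has a cocompact centraliser, or if $G$ is finitely generated and its growth rate is small compared to $\sqrt{c}$. The proof uses heat kernel estimates for small and large times to show that $S_0^2$ and $S_1^2$ are $g$-trace class, a computation with slices to compare two maps into $C^*_rG \otimes \cK$, and results from \cite{HWW1} to remove the squares.
\item For fundamental groups acting on universal covers, delocalised APS formulas were proved for conjugacy classes of polynomial growth by Xie and Yu \cite{XieYu} and by Chen, Liu, Wang and Yu \cite{CLWY}. For large spectral gaps they were proved by Chen, Wang, Xie and Yu \cite{CWXY} and by Wang, Xie and Yu \cite{WXY}. The last paper lifts the index to weighted $l^1$-algebras.
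\item For connected, linear, real reductive groups and semisimple $g$, Piazza, Posthuma, Song and Tang \cite{PPST} obtained an APS formula via the $b$-calculus and relative cyclic cohomology. They need no condition on the size of $c$, and we do not recover their result.
\end{itemize}

Our proof compares two exponential rates. An explicit formula approximates the inverse of the Dirac operator on $N \times \R$ by operators of propagation $n$, with error $O(e^{-n\sqrt{c}})$. And the $g$-trace of an operator of propagation $n$ only involves the part of the conjugacy class in a ball of radius about $n$. If the volume of that part grows at an exponential rate below $\sqrt{c}$, then the parametrix lies in a Banach algebra $\cB$, and its remainders lie in an \emph{ideal} $\cI \subset \cB$ on which $\Tr_g$ is a trace. From there, \eqref{eq main} is proved as for ordinary Fredholm operators. The outcome is Theorem \ref{thm main}. Its proof uses definitions from \cite{HWW1, HWW2}, but none of the results in those papers.

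The tools are classical. The ideal $\cI$ is built from equivariant Hilbert--Schmidt operators, as in \cite{Atiyah, CM82}. The algebra $\cB$ is an exponential relative of the algebra of Samurka\c{s} \cite{Samurkas}, which goes back to work of Engel and is used in \cite{CLWY}. It plays the role of the $l^1$-algebras in \cite{WXY}. We use the wave equation as in \cite{CGT}, and the approximation of the inverse is a continuous form of the Chebyshev approximation applied to band matrices in \cite{DMS}. The index idempotent is the one in \cite{CM90}.

\subsection*{Outline of this paper}

Section \ref{sec prelim} contains the definitions and the statement of Theorem \ref{thm main}. We construct $\cB$, $\cI$ and the trace in Section \ref{sec alg}, and show in Section \ref{sec Sj} that the remainders lie in $\cI$. The proof is completed in Section \ref{sec trace}. Section \ref{sec non inv} covers the case where $0$ is an isolated point of the spectrum of $D_N$.

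\section{Preliminaries and results} \label{sec prelim}

\subsection{Manifolds with boundary}

We work in the setting of \cite{HWW2}, with $G$, $M$ and $N$ as in the introduction. As there, $M$ is a metric space for its Riemannian distance $d$. Fix $m_0 \in M$, and write
\[
|x| := d(xm_0, m_0)
\]
for $x \in G$. This function is continuous and proper, and satisfies $|x^{-1}| = |x|$ and $|xy| \leq |x| + |y|$.

Let $E = E_+ \oplus E_- \to M$ be a graded, equivariant, Hermitian Clifford module. Let $D$ be an odd, equivariant, formally self-adjoint operator on $E$ whose principal symbol is the Clifford action. Subscripts $\pm$ on operators denote restrictions to even and odd sections. All structures are assumed to be products on a collar $N \times (0,1]$ of $N = N \times \{1\}$, where
\[
D_+ = \sigma\Bigl(-\frac{\partial}{\partial u} + D_N\Bigr).
\]
Here $\sigma\colon E_+|_N \to E_-|_N$ is an equivariant unitary isomorphism, and $D_N$ is a Dirac-type operator on $N$. We assume that $D_N^2 \geq c$ for a constant $c>0$.

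The operator $D$ gives rise to self-adjoint Dirac-type operators on three complete manifolds:
\begin{itemize}
\item $\hat D$ on $\hat M := M \cup (N \times [1,\infty))$, acting on a bundle $\hat E$;
\item $D_1$ on the double $\tilde M$ of $M$;
\item $D_2$ on the cylinder $N \times \R$.
\end{itemize}
On both halves of the bundle, $D_2^2$ is unitarily equivalent to $-\partial_u^2 + D_N^2$. So $D_2^2 \geq c$.

A \emph{cutoff function} on one of these manifolds is a continuous function $\chi \geq 0$, whose support meets every closed, invariant, cocompact set in a compact set, such that $\int_G \chi(xm)^2\, dx = 1$ for all $m$.

\subsection{The localised equivariant coarse index} \label{sec index}

We recall the index from \cite{GHM}, in the form used in Subsections 2.2, 5.3 and 5.5 of \cite{HWW2}. Consider the cocompact sets $Z = M \cup (N \times [1,u])$. Let $C^*_Z$ be the norm closure of the algebra of equivariant, locally compact operators on $L^2(\hat E|_Z)$ with finite propagation. The localised Roe algebra $C^*_{\loc}$ is the closure of the union of these algebras.

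Fix $\delta \in (0,\sqrt{c})$. As a normalising function we take the odd function $b$ with $b(\lambda) = \min(\lambda/\delta, 1)$ for $\lambda \geq 0$. Then $F := b(\hat D)$ is a multiplier of $C^*_{\loc}$, and $S := 1-F^2$ lies in $C^*_{\loc}$; see \cite{GHM} and Lemmas 2.1 and 2.3 in \cite{Roe}. The boundary map in $K$-theory sends the class of $F_+$ to
\begin{equation} \label{eq boundary}
\left[\begin{pmatrix} S_+^2 & S_+(1+S_+)F_- \\ F_+S_+ & 1-S_-^2 \end{pmatrix}\right] - [p] \quad \in K_0(C^*_{\loc}).
\end{equation}
Here and below, $p$ is the projection onto the odd part of a graded Hilbert space.

For a separable Hilbert space $H$, let $G$ act on $L^2(G,H)$ by left translations. The algebra $C^*_rG \otimes \cK(H)$ is the norm closure of the operators
\begin{equation} \label{eq conv}
(T\zeta)(y) = \int_G f(x)\zeta(yx)\, dx
\end{equation}
on this space, for $f \in C_c(G, \cK(H))$. For every $Z$, a cutoff function and a choice of slices give an equivariant isometry
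\[
V_Z\colon L^2(\hat E|_Z) \to L^2(\hat E|_Z) \otimes L^2(G) \cong L^2(G, H_Z),
\]
for a separable Hilbert space $H_Z$, such that $V_Z C^*_Z V_Z^* \subset C^*_rG \otimes \cK(H_Z)$. We need only one further feature of its construction: there is an $r>0$ such that $V_Zs$ vanishes at all $y \in G$ for which $ym_0$ is further than $r$ from $\supp(s)$. Conjugation by the isometries $V_Z$ induces a map
\begin{equation} \label{eq K map}
K_0(C^*_{\loc}) = \varinjlim K_0(C^*_Z) \to K_0(C^*_rG).
\end{equation}

\begin{definition}
The class $\ind_G(\hat D) \in K_0(C^*_rG)$ is the image of \eqref{eq boundary} under \eqref{eq K map}.
\end{definition}

\subsection{Orbital integrals} \label{sec orbital}

Let $g \in G$ have centraliser $Z_g$, and let a $G$-invariant Radon measure on $G/Z_g$ be given. Let $\nu$ be its push-forward along $hZ_g \mapsto hgh^{-1}$. This is a conjugation-invariant measure on $G$, and the \emph{orbital integral} of $f \in C_c(G)$ is
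\begin{equation} \label{eq taug}
\tau_g(f) := \int_G f\, d\nu.
\end{equation}

To apply $\tau_g$ to $K_0(C^*_rG)$, one assumes that it extends to a trace on a subalgebra $\cA \subset C^*_rG$ that contains $C_c(G)$ and is closed under holomorphic functional calculus. As usual, this includes the matrix algebras over $\cA$, so that $K_0(\cA) = K_0(C^*_rG)$. (For Fr\'echet algebras that is automatic \cite{Schweitzer}.) The extension is described in \cite{HWW2} both as a convergent integral and as a continuous extension. We allow either meaning:
\begin{itemize}
\item[(A1)] $\cA$ consists of continuous functions, on which $\tau_g$ is given by the absolutely convergent integral \eqref{eq taug}; or
\item[(A2)] $\tau_g$ is continuous for a Banach or Fr\'echet topology on $\cA$ that is finer than the $C^*$-norm topology.
\end{itemize}
If $G$ is a Lie group, one may read $C^{\infty}_c(G)$ for $C_c(G)$ throughout.

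An equivariant operator $T$ on $L^2(\hat E)$ with smooth Schwartz kernel $\kappa$ is \emph{$g$-trace class} if
\begin{equation} \label{eq Trg}
\Tr_g(T) := \int_G \int_{\hat M} \chi(m)^2 \tr\bigl(x\kappa(x^{-1}m,m)\bigr)\, dm\, d\nu(x)
\end{equation}
converges absolutely, for a cutoff function $\chi$. The function $\tr(x\kappa(x^{-1}m,m))$ is invariant under $(x,m) \mapsto (yxy^{-1}, ym)$ for all $y \in G$. Taking $y=x$ shows that one may write $\chi(xm)$ for $\chi(m)$, as is done in \cite{HWW2}. Inserting $1 = \int_G \chi'(ym)^2\, dy$ for a second cutoff function $\chi'$ shows that the choice of $\chi$ affects neither absolute convergence nor the value of \eqref{eq Trg}.

\subsection{A parametrix and the $g$-index} \label{sec param}

Let $\varphi_1, \varphi_2, \psi_1, \psi_2\colon \hat M \to [0,1]$ be smooth, $G$-invariant functions with
\[
\psi_1 + \psi_2 = 1, \qquad \supp(\varphi_1) \subset M, \qquad \supp(\varphi_2) \subset N \times (0,\infty),
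\]
such that $\varphi_j = 1$ within some distance $\rho>0$ of $\supp(\psi_j)$. Multiplication by these functions transfers sections between $\hat M$ and $\tilde M$ if $j=1$, and between $\hat M$ and $N \times \R$ if $j=2$. For a fixed $t>0$, set
\[
Q_1 := \frac{1-e^{-tD_1^2}}{D_1}, \qquad Q_2 := D_2^{-1}.
\]
The parametrix of $\hat D_+$ used in \cite{HWW1, HWW2}, and its remainders, are
\begin{equation} \label{eq R}
R := (\varphi_1Q_1\psi_1 + \varphi_2Q_2\psi_2)_-, \qquad S_0 := 1-R\hat D_+, \qquad S_1 := 1-\hat D_+R.
\end{equation}

\begin{definition}
If $S_0$ and $S_1$ are $g$-trace class, then $\hat D$ is \emph{$g$-Fredholm}, with \emph{$g$-index}
\begin{equation} \label{eq g index}
\ind_g(\hat D) := \Tr_g(S_0) - \Tr_g(S_1).
\end{equation}
\end{definition}

\begin{remark}
In \cite{HWW1, HWW2}, the $g$-index is defined via any parametrix with $g$-trace class remainders, is stated to be independent of that choice, and is then computed via \eqref{eq R}. We work with \eqref{eq R} directly, so we obtain the same number without relying on that independence.

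Some restriction on parametrices at infinity has to be understood in the general definition. Indeed, let $G$ be trivial, and let $\Pi$ be the projection onto an eigenvector of $D_N$ with eigenvalue $\lambda$. Let $k \in C_c^{\infty}(-1,1)$ equal $e^{\lambda u}$ near $u = 0$, and let $\beta \in C^{\infty}(\R)$ equal $0$ for $u \leq 2$ and $1$ for $u \geq 3$. Let $K$ be the bounded smoothing operator with kernel $\beta(u)k(u-u')\Pi\sigma^{-1}$. Then the kernel of $K\hat D_+$ vanishes on the diagonal, while $\Tr_e(\hat D_+K) = -\int \beta' = -1$. So replacing $R$ by $R+K$ would change \eqref{eq g index}.
\end{remark}

\subsection{The main result}

\begin{theorem} \label{thm main}
Suppose that there is a $\mu \in [0, \sqrt{c})$ such that
\begin{equation} \label{eq growth}
\int_G e^{-\mu|x|}\, d\nu(x) < \infty.
\end{equation}
Then $\hat D$ is $g$-Fredholm. If, in addition, there is an algebra $\cA$ as in Subsection \ref{sec orbital}, then
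\[
\tau_g(\ind_G(\hat D)) = \ind_g(\hat D).
\]
\end{theorem}

If $G$ is discrete and finitely generated, with word length $l$, then let $C, k, a_1, a_2>0$ be such that for all $n$ and all $x \in G$,
\[
\#\{y \in G;\ l(y) = n\} \leq Ce^{kn}, \qquad |x| \geq a_1l(x) - a_2.
\]

\begin{corollary} \label{cor HWW}
Let $\cA$ be as in Subsection \ref{sec orbital}. The operator $\hat D$ is $g$-Fredholm, and \eqref{eq main} holds, in each of the following cases:
\begin{itemize}
\item[(a)] $G/Z_g$ is compact;
\item[(b)] $G$ is discrete and finitely generated, and $k < a_1\sqrt{c}$.
\end{itemize}
\end{corollary}
\begin{proof}
In case (a), the measure $\nu$ is finite, and we take $\mu = 0$. In case (b), it is a multiple of the counting measure on the conjugacy class of $g$. We take $k/a_1 < \mu < \sqrt{c}$, so that
\[
\sum_{x \in G} e^{-\mu|x|} \leq Ce^{\mu a_2}\sum_{n=0}^{\infty} e^{(k-\mu a_1)n} < \infty. \qedhere
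\]
\end{proof}

Corollary \ref{cor HWW} contains Theorem 2.7 in \cite{HWW2}. There it is also assumed that $\hat D$ is $g$-Fredholm, that certain heat kernels have Gaussian bounds, and that $k < \frac{2}{3}a_1\sqrt{c}$ in case (b). (Remark 2.8 in that paper notes that $\frac23$ can be replaced by any number below $1$.) Condition \eqref{eq growth} only concerns the conjugacy class of $g$. For example, it holds for every $c>0$ for a class of subexponential growth in any finitely generated group.

From now on, we fix $\mu$ as in Theorem \ref{thm main}.

\section{An algebra of operators and a trace} \label{sec alg}

In this section, we realise $\Tr_g$ as a trace on an ideal in a Banach algebra. We first work on the group, and then transfer operators from manifolds to the group.

\subsection{Hilbert--Schmidt operators}

Let $H$ be a separable Hilbert space with a fixed orthonormal basis. All operators on $L^2(G,H)$ that we consider are bounded and equivariant. Such an operator $T$ has \emph{propagation at most $r$} if $\supp(T\zeta) \subset \supp(\zeta) \cdot \{x;\ |x| \leq r\}$ for all $\zeta$. Propagation is preserved by adjoints, and is subadditive under composition.

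If \eqref{eq conv} holds for all $\zeta \in C_c(G,H)$, then we call the operator-valued function $f = f_T$ the \emph{$G$-kernel} of $T$. It is unique almost everywhere, and $T$ has propagation at most $r$ precisely if $f_T$ vanishes almost everywhere on $\{|x|>r\}$. Set
\[
\|T\|_2^2 := \int_G \|f_T(x)\|_{\mathrm{HS}}^2\, dx,
\]
with $\|T\|_2 := \infty$ if $T$ has no $G$-kernel.

\begin{lemma} \label{lem HS}
Suppose that $\|T\|_2 < \infty$. Then $\|T^*\|_2 = \|T\|_2$, and for every operator $B$, both $\|BT\|_2$ and $\|TB\|_2$ are at most $\|B\| \|T\|_2$. If also $\|B\|_2 < \infty$, then $f_{BT} = f_B * f_T$, and this is a continuous function from $G$ to the trace-class operators on $H$.
\end{lemma}
\begin{proof}
The $G$-kernel of $T^*$ is $x \mapsto f_T(x^{-1})^*$, so the first claim follows from unimodularity. For a basis vector $v$, set $\xi_v(y) := f_T(y^{-1})v$. Then $\|T\|_2^2 = \sum_v \|\xi_v\|^2$, and \eqref{eq conv} amounts to $T(\phi v) = \phi * \xi_v$ for all $v$ and all $\phi \in C_c(G)$. Since $B$ commutes with left convolution by $\phi$, the operator $BT$ has the $G$-kernel obtained by replacing $\xi_v$ by $B\xi_v$. This bounds $\|BT\|_2$, and taking adjoints bounds $\|TB\|_2$.

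If $\|B\|_2<\infty$, then \eqref{eq conv} for $B$ extends to all $\zeta \in L^2(G,H)$ by the Cauchy--Schwarz inequality. Taking $\zeta = \xi_v$ gives $f_{BT} = f_B*f_T$. This function is continuous in the trace norm, because translations act continuously on $L^2$-functions.
\end{proof}

\subsection{The algebra $\cB$ and the ideal $\cI$}

\begin{definition}
Let $\cB$ be the set of operators of the form $T = \sum_{n=0}^{\infty} T_n$, where $T_n$ has propagation at most $n$, and
\begin{equation} \label{eq B norm}
\sum_{n} e^{\mu n}\|T_n\| < \infty.
\end{equation}
Let $\|T\|_{\cB}$ be the infimum of the sums \eqref{eq B norm} over all such expansions. Let $\cL \subset \cB$ consist of the operators with such an expansion for which also $\sum_n e^{\mu n}\|T_n\|_2 < \infty$. Let $\cI$ be the linear span of all products of two elements of $\cL$.
\end{definition}

The sequences $(T_n)$ as above form a Banach algebra under the Cauchy product, and $\cB$ is its quotient by the kernel of the summation map. So $\cB$ is a unital Banach $*$-algebra, and $\|T\| \leq \|T\|_{\cB}$. By Lemma \ref{lem HS}, $\cL$ and $\cI$ are two-sided $*$-ideals in $\cB$, not necessarily closed. Via the basis of $H$ and \eqref{eq conv}, we view $\cF := \bigcup_n M_n(C_c(G))$ as a subalgebra of $\cL$.

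\begin{lemma} \label{lem dense}
For the norm of $\cB$, the algebra $\cF$ is dense in $\cL$, and $\cF \cap \cI$ is dense in $\cI$. Furthermore, $\cL \subset C^*_rG \otimes \cK(H)$, and the elements of $\cB$ are multipliers of $C^*_rG \otimes \cK(H)$.
\end{lemma}
\begin{proof}
Truncating its expansion, we approximate an element of $\cL$ by one whose $G$-kernel is square-integrable and compactly supported. That kernel is a limit in $L^1(G, \cK(H))$ of elements of $\cF$ supported in a fixed compact set. On kernels supported in that set, $\|\cdot\|_{\cB}$ is bounded by a multiple of the $L^1$-norm. So $\cF$ is dense in $\cL$, and taking products gives the claim about $\cI$. It follows that $C^*_rG \otimes \cK(H)$ is the operator norm closure of the ideal $\cL$ of $\cB$, which implies the other claims.
\end{proof}

\begin{lemma} \label{lem trace}
Every $T \in \cI$ has a continuous $G$-kernel whose trace norm satisfies $\|f_T(x)\|_1 = O(e^{-\mu|x|})$. Hence
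\[
\tau(T) := \int_G \Tr(f_T(x))\, d\nu(x)
\]
converges absolutely. For $B \in \cB$ we have $\tau(BT) = \tau(TB)$, and this number depends continuously on $B$.
\end{lemma}
\begin{proof}
For $A = \sum_n A_n \in \cL$, let $\|A\|_{2,\mu}$ be the $L^2$-norm of $e^{\mu|x|}\|f_A(x)\|_{\mathrm{HS}}$. Applying Lemma \ref{lem HS} term by term, we get
\[
\|BA\|_{2,\mu} \leq \|B\|_{\cB}\sum_n e^{\mu n}\|A_n\|_2.
\]
We may assume that $T = AA'$, with $A, A' \in \cL$. Since $|x| \leq |y| + |y^{-1}x|$,
\begin{equation} \label{eq CS}
\int_G \|f_A(y)f_{A'}(y^{-1}x)\|_1\, dy \leq e^{-\mu|x|}\|A\|_{2,\mu}\|A'\|_{2,\mu}.
\end{equation}
Together with \eqref{eq growth}, these two inequalities give the bound on $f_T$, convergence of $\tau(T)$, and continuity of $B \mapsto \tau(BT)$. By \eqref{eq CS}, Fubini's theorem applies to $\tau(AA')$. Substituting $yxy^{-1}$ for $x$, and then $z = xy^{-1}$, we find that
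\[
\begin{split}
\tau(AA') &= \int_G\int_G \Tr\bigl(f_A(y)f_{A'}(xy^{-1})\bigr)\, d\nu(x)\, dy\\
&= \int_G\int_G \Tr\bigl(f_{A'}(z)f_A(z^{-1}x)\bigr)\, dz\, d\nu(x) = \tau(A'A).
\end{split}
\]
As $BA$ and $A'B$ lie in $\cL$, this implies that $\tau(BAA') = \tau(A'BA) = \tau(AA'B)$.
\end{proof}

\subsection{Operators on sections} \label{sec J}

Let $X$ be the disjoint union of $\hat M$, $\tilde M$ and $N \times \R$. From now on, $H$ is the graded space of $L^2$-sections of the given bundle on $X$, with a basis of homogeneous vectors. Operators between sections on the three pieces are extended by zero to operators on $H$.

Let $\pi\colon X \to M$ be the map that collapses $N \times [1,\infty) \subset \hat M$ and $N \times \R$ onto $N$, and folds $\tilde M$ onto $M$. It is equivariant, and does not increase lengths of paths. Let $\chi$ be the pullback along $\pi$ of a cutoff function on $M$, supported within a distance $r_0$ of $m_0$. Then
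\[
J\colon H \to L^2(G,H), \qquad (Js)(y) := \chi \cdot (y^{-1}s),
\]
is an even, equivariant isometry, with $J^*\zeta = \int_G y(\chi\zeta(y))\, dy$. \emph{We identify a bounded, equivariant operator $T$ on $H$ with $JTJ^*$.} This respects products, adjoints and norms, and $T$ then has the $G$-kernel
\begin{equation} \label{eq fT}
f_T(x) = \chi\, xT \chi.
\end{equation}
If $T$ enlarges the images of supports under $\pi$ by at most $r$, then $f_T(x) = 0$ for $|x| > r+2r_0$. So $T \in \cB$, and
\begin{equation} \label{eq prop B}
\|T\|_{\cB} \leq e^{\mu(r+2r_0+1)}\|T\|.
\end{equation}
This applies to operators of propagation at most $r$ on one of the pieces of $X$. It also applies, with $r = 1$, to the transfer maps $\varphi_j$ and $\psi_j$ in \eqref{eq R}, and to their commutators with the Dirac operators. We denote these commutators by $[D,\varphi_j]$ and $[D,\psi_j]$; they are Clifford multiplications by $d\varphi_j$ and $d\psi_j$.

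\begin{lemma} \label{lem Trg}
If an operator $T$ on $L^2(\hat E)$ lies in $\cI$ and has a smooth Schwartz kernel, then it is $g$-trace class, and $\Tr_g(T) = \tau(T)$.
\end{lemma}
\begin{proof}
The function \eqref{eq fT} is weakly continuous, so it equals the $G$-kernel in Lemma \ref{lem trace} at every $x$. Hence $\chi\, xT\chi$ is trace class. Its Schwartz kernel $\chi(m)x\kappa(x^{-1}m,m')\chi(m')$ is continuous. If a trace-class operator has a continuous kernel, then the fibrewise trace of that kernel on the diagonal has $L^1$-norm at most the trace norm, and integrates to the trace; see \cite{Brislawn}. So \eqref{eq Trg} converges absolutely by Lemma \ref{lem trace} and \eqref{eq growth}, and equals $\tau(T)$.
\end{proof}

\begin{lemma} \label{lem J}
Conjugation by $J$ maps $C^*_{\loc}$ into $C^*_rG \otimes \cK(H)$, and induces the map \eqref{eq K map}.
\end{lemma}
\begin{proof}
This is the usual argument for covering isometries. Let $J_Z$ be the restriction of $J$ to $L^2(\hat E|_Z)$. View $J_Z$ and $V_Z$ as maps into $L^2(G, H \oplus H_Z)$, with orthogonal ranges. The partial isometry $W := J_ZV_Z^*$ has finite propagation, by the support property of $V_Z$ and compactness of $Z \cap \supp(\chi)$. By Lemma \ref{lem dense}, the unitary operator
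\[
Y := W + W^* + 1 - W^*W - WW^*
\]
is therefore a multiplier of $C^*_rG \otimes \cK(H \oplus H_Z)$. And $YV_Z = J_Z$. Conjugation by a unitary multiplier preserves a $C^*$-algebra and acts trivially on its $K$-theory; see Section 4.6 of \cite{HR}. So both claims hold on every $C^*_Z$, and hence on $C^*_{\loc}$.
\end{proof}

\section{$S_0$ and $S_1$ lie in $\cI$} \label{sec Sj}

The analytic part of the proof of Theorem \ref{thm main} is the following statement.

\begin{proposition} \label{prop Sj}
The operator $R$ lies in $\cB$. The operators $S_0$ and $S_1$ lie in $\cI$, and have smooth Schwartz kernels. The ranges of $R$ and $S_0$ lie in the domain of $\hat D_+$, and $\hat D_+S_0 \in \cI$.
\end{proposition}

\subsection{Functions of Dirac operators}

Let $A$ be one of $\hat D$, $D_1$ and $D_2$, and let $f$ be a bounded, continuous function on $\R$. We use two standard facts.
\begin{itemize}
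\item[(F1)] If $\supp(\hat f) \subset [-r,r]$, then $f(A)$ has propagation at most $r$. For $r'>r$, the section $f(A)s$ then only depends on $s$ and on the restriction of $A$ to the $r'$-neighbourhood of $\supp(s)$. See \cite{CGT} or Section 10.3 of \cite{HR}. By the Paley--Wiener theorem, this applies if $f \in L^2(\R)$ extends to an entire function that is $O(e^{r|z|})$.
\item[(F2)] If $f(\lambda) = O(|\lambda|^{-n})$ for an integer $n > \dim(M)/2$, then $\phi f(A)$ is Hilbert--Schmidt for all bounded, compactly supported Borel functions $\phi$. If $A^nf(A)$ is bounded for all $n$, then $f(A)$ has a smooth Schwartz kernel. Both statements follow from local elliptic estimates and the Sobolev embedding theorem.
\end{itemize}

The next lemma is the only place where we use the inequality $\mu < \sqrt{c}$.

\begin{lemma} \label{lem inverse}
The operator $D_2^{-1}$ lies in $\cB$.
\end{lemma}
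\begin{proof}
For $n = 0,1,2,\dots$, consider the function
\[
q_n(\lambda) := \frac{1}{\lambda}\left(1 - \frac{\cos\bigl(n\sqrt{\lambda^2-c}\,\bigr)}{\cosh(n\sqrt{c})}\right).
\]
It is entire, because the cosine is even and the bracket vanishes at $0$. It is $O(e^{n|\lambda|})$ on $\C$, and square-integrable on $\R$. So $q_n(D_2)$ has propagation at most $n$. On the spectrum of $D_2$, the square root is real, and hence
\[
\|D_2^{-1} - q_n(D_2)\| \leq 2c^{-1/2}e^{-n\sqrt{c}}.
\]
By \eqref{eq prop B}, we get $\|q_{n+1}(D_2) - q_n(D_2)\|_{\cB} = O(e^{(\mu - \sqrt{c})n})$. So $q_n(D_2)$ converges in $\cB$, and its limit is $D_2^{-1}$.
\end{proof}

\begin{lemma} \label{lem entire}
If $f$ is entire, and rapidly decreasing on every horizontal strip, then $f(A) \in \cB$.
\end{lemma}
\begin{proof}
Shifting the contour of integration shows that $\hat f$ decays faster than any exponential. Split $f(A) = \frac{1}{2\pi}\int_{\R} \hat f(s)e^{isA}\, ds$ into the integrals over the sets $n-1 \leq |s| < n$, and apply (F1) and \eqref{eq prop B} to each of these.
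\end{proof}

Choose a function $\theta$ with $\hat\theta \in C_c^{\infty}(-\rho/2,\rho/2)$ and $\theta(0) = 1$, for $\rho$ as in Subsection \ref{sec param}. Set
\[
q(\lambda) := \frac{1-\theta(\lambda)}{\lambda}.
\]
Then Lemma \ref{lem entire} applies to $\theta$, and (F1) applies to $q$ with $r = \rho/2$.

\begin{lemma} \label{lem ideal}
Let $T = f(A)$ be such that $A^nT \in \cB$ for all $n \geq 0$. Let $1_Z$ be the indicator function of a closed, invariant, cocompact set $Z$. Then $1_ZT$ and $T1_Z$ lie in $\cI$.
\end{lemma}
\begin{proof}
Fix $n > \dim(M)/2$. The functions $f_0 := 1-(1-\theta)^n$ and $f_1 := q^n$ are $O(|\lambda|^{-n})$, have compactly supported Fourier transforms, and satisfy $f_0 + \lambda^nf_1 = 1$. The operator $K_i := 1_Zf_i(A)$ has finite propagation by (F1). Its $G$-kernel $(\chi 1_Zf_i(A))x\chi$ is bounded in Hilbert--Schmidt norm by (F2). So $K_i \in \cL$. By finite propagation, $K_i = K_i1_{Z'}$ for a larger closed, invariant, cocompact set $Z'$. Therefore
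\begin{equation} \label{eq factor}
1_ZT = K_0\,(1_{Z'}T) + K_1\,(1_{Z'}A^nT).
\end{equation}
This first shows that $1_ZT \in \cL$, for all $Z$ and $T$ as in the lemma. In particular, the two operators in brackets in \eqref{eq factor} lie in $\cL$, and hence $1_ZT \in \cI$. Applying this to $T^* = \bar f(A)$ and taking adjoints, we get $T1_Z \in \cI$.
\end{proof}

\subsection{Proof of Proposition \ref{prop Sj}}

Write $Q := \sum_j \varphi_jQ_j\psi_j$, so that $R = Q_-$. The operator $Q_j$ maps into the domain of $D_j$, and $\varphi_j$ maps that domain into the domain of $\hat D$. Since $\sum_j \varphi_j\psi_j = 1$, the Leibniz rule gives
\begin{equation} \label{eq remainders}
\begin{split}
1 - Q\hat D &= \varphi_1e^{-tD_1^2}\psi_1 + \sum_{j=1}^2 \varphi_jQ_j[D,\psi_j];\\
1 - \hat DQ &= \varphi_1e^{-tD_1^2}\psi_1 - \sum_{j=1}^2 [D,\varphi_j]Q_j\psi_j.
\end{split}
\end{equation}
The first equality holds on the domain of $\hat D$, and its right hand side defines a bounded extension. The operator $S_0$ is the even block of the first line, and $S_1$ is the odd block of the second.

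Because $\varphi_j = 1$ within a distance $\rho$ of $\supp(\psi_j)$, fact (F1) implies that $[D,\varphi_j]q(D_j)\psi_j = 0$, and that
\[
\sum_{j=1}^2 \varphi_jq(D_j)[D,\psi_j] = q(\hat D)[\hat D, \psi_1+\psi_2] = 0.
\]
So on the right hand sides of \eqref{eq remainders}, we may replace $Q_j$ by $T_j := Q_j - q(D_j)$. Explicitly,
\[
T_1 = \frac{\theta(D_1) - e^{-tD_1^2}}{D_1}, \qquad T_2 = \theta(D_2)D_2^{-1}.
\]
By Lemmas \ref{lem inverse} and \ref{lem entire}, the operators $T_1$, $T_2$ and $e^{-tD_1^2}$ satisfy the hypothesis of Lemma \ref{lem ideal}. In particular, $Q_j = q(D_j) + T_j \in \cB$, so $R \in \cB$.

Now every term in \eqref{eq remainders} has the form $\alpha T\beta$. Here $T$ is a function of some $D_j$ as in Lemma \ref{lem ideal}, and $\alpha, \beta \in \cB$ are smooth bundle maps, at least one of which has cocompact support. Such a term lies in $\cI$ by Lemma \ref{lem ideal}, and has a smooth Schwartz kernel by (F2). In the first line of \eqref{eq remainders}, we always have $\alpha = \varphi_j$, and $\beta$ has cocompact support. So these terms map into the domain of $\hat D$, and
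\[
\hat D\varphi_jT\beta = [D,\varphi_j]T\beta + \varphi_j(D_jT)\beta
\]
lies in $\cI$, again by Lemma \ref{lem ideal}. \qed

\section{Applying the trace to the index} \label{sec trace}

It remains to show that $\tau$ computes $\tau_g$ on $K$-theory, and to represent the index by an idempotent to which $\tau$ applies.

\subsection{Traces of idempotents}

\begin{proposition} \label{prop idempotent}
Let $\cA$ be as in Subsection \ref{sec orbital}. Let $P \in p + \cI$ be an idempotent. Then its class $[P]-[p] \in K_0(C^*_rG \otimes \cK(H)) = K_0(C^*_rG)$ satisfies
\[
\tau_g([P]-[p]) = \tau(P-p).
\]
\end{proposition}
\begin{proof}
We conjugate $P$ to an idempotent that is a finite matrix over $\cA$, up to $p$. On the set $\Omega := \{z \in \C;\ |z^2-z|<1/4\}$, the series
\[
\Theta(z) := z + \Bigl(z-\frac12\Bigr)\sum_{i=1}^{\infty}\binom{-1/2}{i}4^i(z^2-z)^i
\]
converges locally uniformly, to $\frac12 + (z-\frac12)(1+4(z^2-z))^{-1/2}$. So $\Theta^2 = \Theta$. The function $\Theta$ and its partial sums $\Theta_k$ fix $0$ and $1$.

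By Lemma \ref{lem dense}, there is an $a \in M_n(C_c(G)) \cap \cI$, for some $n$, such that $y := p+a$ is as close to $P$ in $\cB$ as we like. Then $y^2-y$ lies in $\cI$, and is small in $\cB$. So $\Theta_k(y) = y + (y^2-y)B_k$, for a convergent sequence $(B_k)$ in $\cB$. The limit $P' := \Theta(y)$ is an idempotent in $p + \cI$, and Lemma \ref{lem trace} implies that
\begin{equation} \label{eq limit}
\tau(P'-p) = \lim_{k \to \infty}\tau(\Theta_k(y)-p).
\end{equation}
As $y$ tends to $P$ in $\cB$, so does $P'$. Hence we may assume that
\[
v := 1 + (P'-P)(2P-1) \in 1+\cI
\]
is invertible in $\cB$. We have $vP = P'P = P'v$. So $[P']-[p] = [P]-[p]$. Also, $P'-P = [v-1, Pv^{-1}]$, so $\tau(P'-P) = 0$ by Lemma \ref{lem trace}. It is therefore enough to prove the claim for $P'$.

The operator $y$ is the direct sum of an $n \times n$ matrix over the unitisation of $\cA$, with spectrum in $\Omega$, and the remaining part of $p$. Since $M_n(\cA)$ is closed under holomorphic functional calculus, $P'-p \in M_n(\cA)$. So, by definition,
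\[
\tau_g([P']-[p]) = (\tau_g \otimes \tr)(P'-p).
\]
In case (A1), the right hand side is the integral that defines $\tau(P'-p)$.

In case (A2), consider the map $\phi \mapsto \phi(y) - \phi(p)$, from the Fr\'echet space of holomorphic functions on $\Omega$ to $M_n(\cA)$. It is continuous for the $C^*$-norm, and hence for the topology of $\cA$ by the closed graph theorem. So $\Theta_k(y) - p$ converges to $P'-p$ in $M_n(\cA)$. The elements $\Theta_k(y)-p$ lie in $M_n(C_c(G)) \cap \cI$, where $\tau_g \otimes \tr$ equals $\tau$. The claim now follows from \eqref{eq limit}.
\end{proof}

\subsection{An idempotent representing the index}

On the domain of $\hat D_+$, we have $S_0^2 + (1+S_0)R\hat D_+ = 1$. Furthermore, $R$ and $S_0$ map into that domain, and $S_0R = RS_1$. So
\begin{equation} \label{eq PR}
P(R) := \begin{pmatrix} S_0 \\ \hat D_+\end{pmatrix}\begin{pmatrix} S_0 & (1+S_0)R\end{pmatrix}
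= \begin{pmatrix} S_0^2 & S_0(1+S_0)R \\ \hat D_+S_0 & 1-S_1^2\end{pmatrix}
\end{equation}
is an idempotent on $L^2(\hat E)$. By Proposition \ref{prop Sj}, we have $P(R) - p \in \cI$. Since $J$ is even, $p + J(P(R)-p)J^*$ is an idempotent on $L^2(G,H)$. We denote it by $P(R)$ as well.

\begin{lemma} \label{lem class}
We have $\ind_G(\hat D) = [P(R)] - [p]$.
\end{lemma}
\begin{proof}
Let $b$, $\delta$, $F$ and $S$ be as in Subsection \ref{sec index}. Set $R' := f(\hat D)_-$, where $f(\lambda) = b(\lambda)^2/\lambda$. As $f \in C_0(\R)$, the operator $R'$ is a norm limit of operators with finite propagation, and hence a multiplier of $C^*_rG \otimes \cK(H)$. It is a parametrix of $\hat D_+$, with remainders $S_+$ and $S_-$, and both $R'$ and $S_+$ map into the domain of $\hat D_+$. Since $b(\lambda) = \lambda/\delta$ on the support of $1-b^2$,
\begin{equation} \label{eq delta}
\hat D_+S_+ = \delta F_+S_+, \qquad S_+R' = \delta^{-1}S_+F_-.
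\end{equation}
So $S_+$, $S_-$ and $\hat D_+S_+$ lie in $C^*_{\loc}$, and hence in $C^*_rG \otimes \cK(H)$ by Lemma \ref{lem J}.

Apply \eqref{eq PR} to the parametrices $(1-s)R + sR'$, for $s \in [0,1]$. Their remainders are affine in $s$. So we obtain a norm-continuous path of idempotents in $p + C^*_rG \otimes \cK(H)$, from $P(R)$ to $P(R')$. By \eqref{eq delta}, conjugation by $\operatorname{diag}(1,\delta^{-1})$ turns $P(R')$ into the idempotent in \eqref{eq boundary}. The claim follows by Lemma \ref{lem J}.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}

By Proposition \ref{prop Sj} and Lemma \ref{lem Trg}, the operators $S_0$ and $S_1$ are $g$-trace class, and $\Tr_g(S_j) = \tau(S_j)$. In particular, $\hat D$ is $g$-Fredholm. The equalities \eqref{eq R} and $S_0R = RS_1$ give
\[
\begin{pmatrix} 1 & R \\ 0 & 1\end{pmatrix}\bigl(P(R)-p\bigr)\begin{pmatrix} 1 & -R \\ 0 & 1\end{pmatrix}
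= \begin{pmatrix} S_0 & 0 \\ \hat D_+S_0 & -S_1\end{pmatrix}.
\]
The left hand side is the conjugate of $P(R)-p$ by the invertible element $1+R$ of $\cB$. The trace $\tau$ is invariant under such conjugations, and vanishes on odd operators. So, by Lemma \ref{lem class} and Proposition \ref{prop idempotent},
\[
\tau_g(\ind_G(\hat D)) = \tau(P(R)-p) = \tau(S_0) - \tau(S_1) = \ind_g(\hat D).
\]
This completes the proof. \qed

\section{Non-invertible boundary operators} \label{sec non inv}

Suppose now that the spectrum of $D_N$ meets $[-2\varepsilon, 2\varepsilon]$ at most in $0$, for some $\varepsilon>0$. Following Section 6 of \cite{HWW2}, take an invariant function $\psi \in C^{\infty}(\hat M)$ that equals $u$ on $N \times (1/2,\infty)$. Let $\hat D_{\varepsilon}$ be the odd, self-adjoint operator that equals $e^{\varepsilon\psi}\hat D_+e^{-\varepsilon\psi}$ on even sections.

This operator has the same principal symbol as $\hat D$. It has product form on $N \times (1/2,\infty)$, with boundary operator $D_N + \varepsilon$, and $(D_N+\varepsilon)^2 \geq \varepsilon^2$. The length of the collar played no role above. So Theorem \ref{thm main} and Corollary \ref{cor HWW} apply to $\hat D_{\varepsilon}$, with $c = \varepsilon^2$. This yields Theorem 6.1 in \cite{HWW2} as well.

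\end{document}
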